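# GLOBAL SOLUTIONS OF THE BENNEY EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth nonnegative solutions of the kinetic Benney equation, of finite mass and defined for all time, are constructed from an arbitrary function of two variables. The construction solves the Cauchy problem globally for small data with one hump in $x$, and for small data analytic in $v$. Uniqueness for strict one-hump data and the large-time profile of the density are also obtained.

## 1. Introduction

The Benney equations of long waves [1] have the kinetic form [2, 3]

$$f_t+vf_x-\partial_xA_0\,f_v=0,\qquad A_0(x,t)=\int_{\mathbb R}f(x,v,t)\,dv. \tag{1}$$

By a *solution* we mean a smooth function on $\mathbb R^2\times$(a time interval) which, with all its derivatives, decreases rapidly in $(x,v)$, locally uniformly in $t$.

Dryuma [4] eliminates $A_0$ and obtains a local equation saying that $(f_t+vf_x)/f_v$ is independent of $v$. A parametric change of variables then gives particular solutions with arbitrary functions of one variable. The elimination loses the relation between the force and $\int f\,dv$, and the two closed-form examples for $f$ in [4] are not integrable in $v$.

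Other exact families [5, 6, 7] also depend on functions of one variable. Geogdzhaev's inverse scattering method has been used to solve the initial value problem for finite-component reductions [8, 9]. The existence theorems that I know for general classes of data are local in time. They cover analytic data [10, 11], data with one hump in $v$ [12], and Penrose stable data [13]. Without such hypotheses the problem is ill-posed in Sobolev spaces [14].

This paper proves the following results for the full equation (1).

1. Every function $\phi$ of two variables with suitable decay, $\phi_y\ge0$ and Hessian of norm less than $1$ generates a solution for all $t\in\mathbb R$. The constant $1$ is sharp for this construction (Theorem 1).
2. For small data with one hump in $x$, or analytic in $v$, the function $\phi$ can be computed from the data, so the Cauchy problem has a global solution (Theorem 2). Compactly supported data are included.
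3. For strict one-hump data this solution is unique and stays Penrose stable (Theorem 3).
4. The density decays like $1/|t|$, with an explicit profile which is the same in the past and in the future (Theorem 4).

To my knowledge, these give the first global existence theorem for (1) on the line beyond special explicit families.

Several ingredients are known. The conserved function $\lambda$ used below is due to Gibbons [3]; see also Teshukov [15]. The conjugate pair $(\lambda,M)$ and its nonlinear Riemann–Hilbert problem come from the formal theory of the dispersionless KP equation [16, 17]. A rigorous scheme of this kind exists for the Pavlov equation [18]. System (4) is a form of Bishop's equation for holomorphic discs [19], and such discs were used for global problems by LeBrun and Mason [20]. What is added here is the solution of (4) uniformly in $(x,t)$, the construction of $M$ from non-analytic data, and the consequences listed above.

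## 2. The method of solution

We write $\langle s\rangle=(1+|s|^2)^{1/2}$, $\|\cdot\|$ for the norm of $L^2(\mathbb R)$, and $W^k$ for $W^{k,2}(\mathbb R)$. Put

$$Hg(v)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{g(w)}{v-w}\,dw,\qquad Kg=Hg-ig .$$

The operator $H$ is an isometry of $L^2$ and commutes with $\partial_v$. The function $Kg$ is the boundary value of $\pi^{-1}\int g(w)(p-w)^{-1}dw$ from the upper half-plane $\mathbb C_+$. The Hardy space $\mathcal H$ of $\mathbb C_+$ consists of the functions $Kg$ with real $g\in L^2$. We use four standard facts.

- **(a)** A real-valued element of $\mathcal H$ is zero.
- **(b)** A product of two elements of $\mathcal H$ has integral zero. It belongs to $\mathcal H$ if one factor is bounded.
- **(c)** If $\langle v\rangle g\in L^2$, then $vKg=K(vg)+\pi^{-1}\int g$.
- **(d)** A bounded holomorphic function in $\mathbb C_+$ with boundary values in $L^2$ belongs to $\mathcal H$.

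Call a real function *admissible* if it has the form

$$\phi(\xi,y)=\psi(\xi)+\pi\int_{-\infty}^yF(\xi,s)\,ds, \tag{2}$$

where $F\ge0$ is a Schwartz function, $\psi'\in W^k$ for all $k$, and the operator norm of the Hessian satisfies

$$\kappa=\sup_{\mathbb R^2}|D^2\phi|<1. \tag{3}$$

For fixed $(x,t)$ we determine two functions $\xi(v)$, $y(v)$ from the system

$$\xi=v+H[\phi_y(\xi,y)],\qquad y=x-tv-H[\phi_\xi(\xi,y)]. \tag{4}$$

With $X=(\xi,y)$, $X^0=(v,x-tv)$, $U=X-X^0$ and $J\nabla\phi=(\phi_y,-\phi_\xi)$, it reads

$$U=H[J\nabla\phi(X^0+U)]. \tag{5}$$

**1. Existence.** Every derivative of $\phi$ of positive order is bounded, and is majorized by a square integrable function of $\xi$ alone. Hence

$$\|\partial^\alpha\phi(X^0+U)\|\le C_\alpha(1+\|U\|),\qquad |\alpha|\ge1, \tag{6}$$

with constants independent of $(x,t)$. By (3), the right side of (5) is a contraction of $L^2$ with constant $\kappa$. So (5) has exactly one solution in $L^2$, and

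$$\|U\|\le(1-\kappa)^{-1}\|\nabla\phi(X^0)\|\le C\qquad\text{for all }(x,t)\in\mathbb R^2. \tag{7}$$

**2. The linearized equation.** Let $k\ge1$, and let $B\in W^k$ be a matrix function with $\sup|B|\le\kappa$. For $0\le s\le1$, $V\in W^k$ and $Y=V-sH[BV]$, we have $\|V\|\le(1-\kappa)^{-1}\|Y\|$ and

$$\|\partial^kV\|\le\|\partial^kY\|+\kappa\|\partial^kV\|+C\|B\|_{W^k}\sum_{j<k}\sup|\partial^jV|.$$

The last sum is at most $\delta\|\partial^kV\|+C_\delta\|V\|$ for every $\delta>0$. Therefore

$$\|V\|_{W^k}\le C\big(k,\kappa,\|B\|_{W^k}\big)\,\|Y\|_{W^k}. \tag{8}$$

By the method of continuity in $s$, the operator $I-HB$ is invertible on $W^k$. It is also invertible on $L^2$.

**3. Smoothness.** Let $\tau$ be the shift $v\mapsto v+\delta$. Subtracting (5) from its shifted form and using (6) gives

$$\|\tau U-U\|\le\kappa\|\tau U-U\|+C\langle t\rangle|\delta|.$$

Thus $U\in W^1$, and

$$(I-HB)U_v=H[B\,(1,-t)^T],\qquad B=JD^2\phi(X).$$

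If $U\in W^k$, then $B\in W^k$ by the chain rule and (6), and step 2 gives $U_v\in W^k$. Hence $U\in W^k$ for every $k$.

The right side of (5) is a smooth map of $(x,t,U)\in\mathbb R^2\times W^k$ into $W^k$. Indeed, the factors $v$ produced by $\partial_t$ always multiply derivatives of $F$, and these decrease rapidly in $v$ because $\xi-v$ is bounded. By step 2 and the implicit function theorem, $U$ is a smooth function of $(x,t)$ with values in $W^k$. Differentiating (5) and applying (8) inductively, we find that every derivative of $U$ is bounded in every $W^k$, uniformly for $x\in\mathbb R$ and bounded $t$.

## 3. The $(\xi,y)$-transformation of the equation (1)

Define $f=F(\xi,y)$ and $A_0=\int f\,dv$. By step 3, the function $f$ has the smoothness and decay required of a solution. Put $a=\phi_y(X)=\pi f$ and $b=-\phi_\xi(X)$. System (4) says that

$$\lambda:=\xi-i\phi_y(X)=v+Ka,\qquad M:=y+i\phi_\xi(X)=x-tv+Kb. \tag{9}$$

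We compute $d\lambda\wedge dM$ in two ways. The first expressions in (9) give

$$d\lambda\wedge dM=(1-\det D^2\phi)\,d\xi\wedge dy, \tag{10}$$

because the imaginary part $d\xi\wedge d\phi_\xi-d\phi_y\wedge dy$ vanishes. So this form is real.

Now use the second expressions. All derivatives of $Ka$ and $Kb$ are bounded elements of $\mathcal H$. By (b) and (c), the following congruences hold modulo $\mathcal H$:

$$\begin{aligned}
\lambda_vM_x-\lambda_xM_v&=(1+Ka_v)(1+Kb_x)-Ka_x(-t+Kb_v)\equiv1,\\
\lambda_vM_t-\lambda_tM_v&=(1+Ka_v)(-v+Kb_t)-Ka_t(-t+Kb_v)\equiv-v-vKa_v\equiv-v,\\
\lambda_xM_t-\lambda_tM_x&=Ka_x(-v+Kb_t)-Ka_t(1+Kb_x)\equiv-vKa_x\equiv-\partial_xA_0 .
\end{aligned}$$

Both ends of each line are real, so by (a) they are equal. Combining this with (10), we get

$$(1-\det D^2\phi)\,d\xi\wedge dy=(dv+\partial_xA_0\,dt)\wedge(dx-v\,dt). \tag{11}$$

The right side is nonzero and is annihilated by the vector field

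$$L=\partial_t+v\partial_x-\partial_xA_0\,\partial_v.$$

Hence $L\xi=Ly=0$, and so $Lf=0$.

For fixed $t$, the map $(v,x)\mapsto(\xi,y)$ has positive Jacobian by (11). It differs from an invertible linear map by a bounded function, so it is proper and is a diffeomorphism of the plane. We have proved the following.

**Theorem 1.** *Let $\phi$ be admissible. For every $(x,t)\in\mathbb R^2$, system (4) has a unique solution with $X-X^0\in L^2$. The function*

$$f(x,v,t)=F\big(\xi(x,v,t),\,y(x,v,t)\big)$$

*is a nonnegative solution of (1) for all $t\in\mathbb R$. Its characteristics are exactly the curves on which $\xi$ and $y$ are constant.*

The iterations of (5) converge in $L^2$ at the rate $\kappa^n$, uniformly in $(x,t)$. The solution at a given time is thus found without passing through earlier times.

**Example.** Take $\psi=0$ and $F=c\,e^{-\xi^2-y^2}$. Then $\kappa\le\pi c\,(2\sqrt\pi+\sqrt{2/e})$, so $\phi$ is admissible for $0<c\le1/14$.

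**Remark 1.** Condition (3) cannot be relaxed to $\kappa\le1$. Suppose (4) has a solution with the bounds of step 3. Then (11) holds and $X$ is onto, so $\det D^2\phi$ never equals $1$.

To violate this with $\kappa=1$, take a compactly supported radial $\phi_1$ with $|D^2\phi_1|\le1$ and $D^2\phi_1(0)=I$. Add the function (2) with $\psi=0$ and $F=c\,\chi(\xi/R)\chi(y/R)$, where $\chi\ge0$ is a cutoff equal to $1$ near $0$. For $c$ large, and then $R$ large, the sum has $\phi_y\ge0$, $\kappa=1$ and $\det D^2\phi(0)=1$.

For later use, put $n=M+t\lambda-x$. The equality $\lambda_vM_x-\lambda_xM_v=1$ then reads

$$\lambda_vn_x-\lambda_xn_v=1-\lambda_v. \tag{12}$$

## 4. On the Cauchy problem

Let $f_0(x,v)\ge0$ be a Schwartz function, and suppose that

$$\|f_0\|_*=\sum_{|\alpha|\le5}\sup\,\langle x\rangle^2\langle v\rangle^2|\partial^\alpha f_0|\le\varepsilon,$$

where $\varepsilon$ is a small absolute constant. Put

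$$\lambda_0(x,p)=p+\ell(x,p),\qquad \ell(x,p)=\int\frac{f_0(x,w)}{p-w}\,dw .$$

The Cauchy integral of a function $g$ is bounded on $\overline{\mathbb C}_+$ by $C\langle p\rangle^{-1}\sup\langle w\rangle^2(|g|+|g'|)$. Hence

$$|\partial^\alpha\ell|\le C_\alpha\langle x\rangle^{-2}\langle p\rangle^{-1},\qquad C_\alpha=O(\varepsilon)\ \text{ for }|\alpha|\le4. \tag{13}$$

So $\lambda_0(x,\cdot)$ maps $\mathbb C_+$ conformally onto the domain

$$\Omega_x=\{\operatorname{Im}\lambda>-\pi G(x,\operatorname{Re}\lambda)\}\supset\mathbb C_+,$$

where $G$ is defined by

$$G\big(x,\,v+\pi Hf_0(x,v)\big)=f_0(x,v).$$

For small $\varepsilon$ we have $\pi G\le1/4$ and $\pi|G_\xi|\le1$. Denote the inverse map by $p(x,\lambda)$.

We assume one of the following two conditions.

- **(U)** For every $\xi$, the function $x\mapsto G(x,\xi)$ is nondecreasing up to some point and nonincreasing after it.
- **(A)** The function $f_0$ extends holomorphically in $v$ to $|\operatorname{Im}v|\le2$. The functions $f_0(x,v+i\eta)$, $|\eta|\le2$, form a bounded set in the Schwartz space and satisfy $\|\cdot\|_*\le\varepsilon$.

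We seek $M_0(x,p)$, holomorphic in $p$, with $d\lambda_0\wedge dM_0=dp\wedge dx$. In the variables $(x,\lambda)$ this means $\partial_xM_0=p_\lambda$. One cannot simply integrate in $x$, because the domain $\Omega_x$ of $p_\lambda$ changes with $x$. Condition (U) removes this obstruction, much as the Nirenberg–Treves sign condition does in the theory of local solvability.

**1. A smooth primitive.** Extend $\ell$ to all $p\in\mathbb C$, keeping (13). In case (U), use Seeley's reflection [21]:

$$\ell(x,v-i\eta)=\sum_{j\ge0}c_j\,\chi(2^j\eta)\,\ell(x,v+i2^j\eta),\qquad\eta>0.$$

Here $\chi$ is a cutoff supported in $(-1,1)$ and equal to $1$ near $0$. The coefficients satisfy $\sum c_j(-2^j)^k=1$ and $\sum|c_j|2^{jk}<\infty$ for all $k\ge0$. In case (A), continue $\ell$ holomorphically by moving the contour to $\operatorname{Im}w=-2$, and cut it off in $-2<\operatorname{Im}p<-1$.

In both cases $p\mapsto p+\ell$ is a diffeomorphism of $\mathbb C$. Define

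$$q(x,p+\ell)=\frac1{1+\partial_p\ell}-1,\qquad m_1(x,\lambda)=\int_{-\infty}^xq(x',\lambda)\,dx'.$$

On $\Omega_x$ the function $q$ equals $p_\lambda-1$ and is holomorphic. By (13),

$$|\partial^\alpha q|\le C_\alpha\langle x\rangle^{-2}\langle\lambda\rangle^{-1},\qquad|\partial^\alpha m_1|\le C_\alpha\langle\lambda\rangle^{-1},\qquad C_\alpha=O(\varepsilon)\ \text{ for }|\alpha|\le3. \tag{14}$$

**2. A correction independent of $x$.** In case (A), $m_1$ is already holomorphic for $\operatorname{Im}\lambda>-1/2$, and we put $h=0$.

In case (U), the set $I_\lambda=\{x:\lambda\in\Omega_x\}$ is an interval for every $\lambda$. On this interval $\partial_x\bar\partial m_1=\bar\partial q=0$. Therefore

$$g(\lambda)=\bar\partial m_1(x,\lambda),\qquad x\in I_\lambda,$$

is a well-defined function on $\Omega=\bigcup_x\Omega_x$. It vanishes on $\mathbb C_+$, where $I_\lambda=\mathbb R$.

Near each point of $\Omega$, the function $g$ coincides with $\bar\partial m_1(x,\cdot)$ for one fixed $x$. So it is smooth and obeys the bounds that follow from (14). It is supported in a strip, hence belongs to every $W^{k,2}(\Omega)$, and its norm in $W^{2,2}(\Omega)$ is $O(\varepsilon)$.

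The domain $\Omega$ lies above the graph of $-\pi\sup_xG(x,\cdot)$, whose Lipschitz constant is at most $1$. For such a domain, Stein's theorem [22, Ch. VI, §3] gives one extension operator $W^{k,2}(\Omega)\to W^{k,2}(\mathbb C)$ for all $k$, with norms depending only on $k$ and the Lipschitz constant. Extend $g$ in this way, cut it off to $|\operatorname{Im}\lambda|\le1$ without changing it on $\Omega$, and put

$$h(\lambda)=\frac1\pi\iint_{\mathbb C}\frac{g(\mu)}{\lambda-\mu}\,d^2\mu .$$

Then $\bar\partial h=g$. The Cauchy integral along a horizontal line maps $L^2$ of that line to $L^2$ of any parallel line with norm at most $2\pi$. Hence

$$\sup_\eta\|\partial^\alpha h(\cdot+i\eta)\|\le2\int_{-1}^1\|\partial^\alpha g(\cdot+i\eta')\|\,d\eta'\le C\|\partial^\alpha g\|_{L^2(\mathbb C)}.$$

It follows that all derivatives of $h$ are bounded and that $\|h\|_{C^1}=O(\varepsilon)$. Also $h|_{\mathbb R}$ belongs to every $W^k$ and to $\mathcal H$.

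In both cases $m=m_1-h$ is holomorphic in $\lambda\in\Omega_x$. Put

$$M_0(x,p)=x+m\big(x,\lambda_0(x,p)\big). \tag{15}$$

Since $1+m_x=p_\lambda$, we have $d\lambda_0\wedge dM_0=dp\wedge dx$, up to the real axis. The function $M_0-x$ is bounded and holomorphic in $\mathbb C_+$. It is square integrable on $\mathbb R$, by (14) and because $h(\lambda_0)=h(v)+O(\langle v\rangle^{-1})$. By (d), it belongs to $\mathcal H$.

**3. The generating function.** For real $p=v$, write $\lambda_0=\xi-ia$ and $M_0=y-ib$, so that $a=\pi f_0$. The map $(v,x)\mapsto(\xi,y)$ differs from the identity by a function whose derivatives are all bounded and whose $C^1$ norm is $O(\varepsilon)$. It is therefore a diffeomorphism. Regard $a$ and $b$ as functions of $(\xi,y)$. Their first derivatives are $O(\varepsilon)$, and $F=a/\pi$ is a nonnegative Schwartz function.

The imaginary part of $d\lambda_0\wedge dM_0=dv\wedge dx$ gives $a_\xi+b_y=0$. As $y\to-\infty$ with $\xi$ fixed, we have $\lambda_0\to\xi$ and $m_1\to0$, so $b\to\operatorname{Im}h(\xi)$. Define $\phi$ by (2) with $\psi'=-\operatorname{Im}h|_{\mathbb R}$. Then

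$$\phi_y=a,\qquad\phi_\xi=-b,\qquad\kappa=O(\varepsilon)<1,$$

and $\phi$ is admissible.

Since $\lambda_0-v$ and $M_0-x$ belong to $\mathcal H$, the pair $(\xi,y)$ solves (4) at $t=0$. By uniqueness for (4), the solution of Theorem 1 takes the initial value $F(\xi,y)=f_0$. This proves the following.

**Theorem 2.** *There is an absolute constant $\varepsilon>0$ with this property. If $f_0\ge0$ is a Schwartz function with $\|f_0\|_*\le\varepsilon$ and (U) or (A) holds, then (1) has a solution for all $t\in\mathbb R$ with $f|_{t=0}=f_0$. It is given by Theorem 1, with $\phi$ obtained from (15).*

**Example.** Let $f_0=\alpha(x)\beta(v)$ be small, where $\alpha\ge0$ has one hump and $\beta\ge0$ is log-concave. Differentiating the definition of $G$ gives

$$(1+\pi\alpha H\beta')\,G_x=\alpha'\big[\beta+\pi\alpha(\beta H\beta'-\beta'H\beta)\big].$$

By log-concavity,

$$\pi(\beta H\beta'-\beta'H\beta)(v)=\int\frac{\beta(v)\beta'(w)-\beta'(v)\beta(w)}{v-w}\,dw\ge0.$$

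So (U) holds. This includes compactly supported data, which are analytic in neither variable.

## 5. On stability and uniqueness

We now assume the strict form of (U).

- **(U₊)** The function $f_0$ is positive, and for every $\xi$ the function $G_x(\cdot,\xi)$ has exactly one zero.

In the last example, (U₊) holds when $\alpha,\beta>0$ and $\alpha'$ has exactly one zero. Small Gaussians are a special case.

In this section $f$ denotes an *arbitrary* solution on $0\le t<T$ with the datum $f_0$ of Theorem 2. Negative times are treated in the same way. Put $\lambda=v+\pi Kf$. By (c),

$$L\lambda=\pi K(Lf)=0.$$

Transport the functions $\xi,y$ of Section 4 along the characteristics of $f$, and put $M=y+i\phi_\xi(\xi,y)$. Then

$$\lambda=\xi-i\pi F(\xi,y),$$

since both sides are transported and agree at $t=0$. The flow preserves area. Hence (12) holds, and $(v,x)\mapsto(\xi,y)$ is an orientation-preserving diffeomorphism.

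At $t=0$ and fixed $\xi$, we have $dy/dx>0$ and $F(\xi,y)=G(x,\xi)$. So $F_y(\xi,\cdot)$ has exactly one zero, at the maximum of $F(\xi,\cdot)$. Fix $0<t<T$, and let $\Gamma_x$ be the curve $v\mapsto\lambda(x,v,t)$.

**1. The curve $\Gamma_x$ is simple.** Consider a value $\mu=\xi_0-i\pi\eta$ taken by $\lambda$ for real $v$. If $\eta=\max F(\xi_0,\cdot)$, it is carried by exactly one particle. Otherwise it is carried by exactly two, with labels $(\xi_0,y_\pm)$, where $F_y>0$ at $y_-$ and $F_y<0$ at $y_+$. Let $x_\pm(t)$ be their positions.

For $x\ne x_\pm$, let $N(x)$ be the number of zeros of $\lambda(x,\cdot,t)-\mu$ in $\mathbb C_+$. It vanishes for large negative $x$. By the argument principle, $N(x_1)-N(x_2)$ is the degree at $\mu$ of the map $(v,x)\mapsto\lambda$ on the strip $x_1<x<x_2$. The Jacobian of this map has the sign of $-F_y$. Hence

$$N(x)=\mathbf 1_{x>x_-(t)}-\mathbf 1_{x>x_+(t)}.$$

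Since $N\ge0$, we have $x_-\le x_+$ at all times. Equality at an interior time would force equal velocities, and the two particles would coincide. So $x_-<x_+$, and no value is taken twice on $\Gamma_x$.

Because $\lambda=p+O(1/p)$, the argument principle now shows that $\lambda$ maps $\mathbb C_+$ conformally onto the domain above $\Gamma_x$.

**2. The curve $\Gamma_x$ is regular.** Suppose that $\lambda_v=0$ at a real point $v$. Then $\xi_v=0$, so $y_v\ne0$ and $F_y=0$. Thus $\mu=\lambda(v)$ lies on the graph of $-\pi\max_yF(\cdot,y)$.

This graph has Lipschitz constant at most $\kappa<1$, and $\lambda(\mathbb C_+)$ lies above it. Hence $(-i(\lambda-\mu))^{2/3}$ is holomorphic in $\mathbb C_+$ with positive real part. Harnack's inequality gives $|\lambda(v+is)-\mu|\ge cs^{3/2}$ for small $s>0$. This contradicts $\lambda(v+is)-\mu=O(s^2)$.

**3. The function $M$ is holomorphic.** Let $Z(s)$ be the position at time $s$ of the particle which is at $(x,v)$ at time $t$. From (15) and $\ddot Z=-\partial_xA_0$ we obtain

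$$n=m(Z(0),\lambda)+t(\lambda-v)-\int_0^ts\,\partial_xA_0(Z(s),s)\,ds .$$

The integral is $O(\langle v\rangle^{-1})$, because $\dot Z-v$ is bounded and $|\partial_xA_0|\le C\langle x\rangle^{-2}$. Together with (14), this shows that $|n+h(v)|\le C\langle v\rangle^{-1}$ uniformly in $x$. Moreover $n+h(v)\to0$ pointwise as $x\to-\infty$. The derivative $n_v$ is bounded, since the flow has bounded derivatives.

Let $\operatorname{Im}\mu<-1$. By (12),

$$\partial_x\frac{n\lambda_v}{\lambda-\mu}-\partial_v\frac{n\lambda_x}{\lambda-\mu}=\frac{1-\lambda_v}{\lambda-\mu}.$$

The right side is a product of two elements of $\mathcal H$, so its integral in $v$ is zero. Hence

$$\int_{\Gamma_x}\frac{n\,d\lambda}{\lambda-\mu}$$

does not depend on $x$. Its limit as $x\to-\infty$ is $-\int h(v)(v-\mu)^{-1}dv$, which vanishes by (b). By analytic continuation, this Cauchy integral vanishes for all $\mu$ below $\Gamma_x$.

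The curve is smooth, simple and asymptotically straight, and $n$ is bounded, Lipschitz and square integrable. By Plemelj's formula, $n$ is the boundary value of a bounded holomorphic function above $\Gamma_x$. Composing with $\lambda$ and using (d), we get $n\in\mathcal H$.

Thus $\lambda-v$ and $M-x+tv$ belong to $\mathcal H$, which means that $(\xi,y)$ solves (4). Uniqueness for (4) gives the following.

**Theorem 3.** *Let $f_0$ satisfy the hypotheses of Theorem 2 and (U₊). Every solution of (1) with this datum coincides, on its interval of existence, with the global solution of Theorem 2. This solution satisfies the Penrose condition*

$$1+\int\frac{f_w(x,w,t)}{p-w}\,dw\ne0,\qquad\operatorname{Im}p\ge0,$$

*at every $(x,t)$, where the integral for real $p$ is the boundary value from above.*

## 6. On the behaviour at large time

We return to an arbitrary admissible $\phi$ and put

$$\sigma(\xi)=\int F(\xi,y)\,dy .$$

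By (9) we have $n=K(b+ta)$, and (12) becomes

$$n_x+Ka_v=(Ka_x)\,n_v-(Ka_v)\,n_x .$$

Take imaginary parts and integrate in $v$. By (b), this gives $\int(b_x+ta_x)\,dv=0$. Integrating in $x$, we obtain the exact identity

$$\pi tA_0=\int\big[\phi_\xi(X)-\psi'(v)\big]\,dv. \tag{16}$$

The constant of integration is zero, because both sides vanish as $x\to-\infty$. For the right side this follows from $\|\xi-v\|=\|a\|\to0$ and dominated convergence in the integral term of (2).

Put $z=x-tv$ and $U=(U_1,U_2)$. If $X$ is replaced by $X^0$, the right side of (16) becomes $\pi t\int F(v,z)\,dv$. This is seen by integrating $\frac{d}{dv}\int_{-\infty}^zF(v,s)\,ds$ over $v$.

The error of this replacement has two parts. For some $\omega\in L^2$,

$$|\phi_\xi(\xi,y)-\phi_\xi(v,y)|\le\omega(v)|U_1|+C|U_1|^2,\qquad|\phi_\xi(v,y)-\phi_\xi(v,z)|\le\frac{C|U_2|}{\langle z\rangle}.$$

The second bound follows from the decay of $F_\xi$ when $|U_2|\le\langle z\rangle/2$, and from the boundedness of $\phi_\xi$ otherwise.

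For $|t|\ge1$ we also have

$$|t|\int F(v,z)\,dv=\int F\Big(\frac{x-s}t,s\Big)ds=\sigma(x/t)+O(|t|^{-1}).$$

The Cauchy–Schwarz inequality and (7) now give

$$\big|\,|t|A_0-\sigma(x/t)\big|\le C\big(\|U_1\|+|t|^{-1/2}\big).$$

By (7), this first yields $A_0\le C/|t|$. Then $\|U_1\|^2=\pi^2\int f^2dv\le CA_0\le C/|t|$, so the right side is $O(|t|^{-1/2})$.

In the setting of Theorem 2, $\sigma$ can be read off from the datum. There $\phi_\xi=\operatorname{Im}m$. Comparing the limits $y\to\pm\infty$ gives

$$\pi\sigma'(\xi)=\operatorname{Im}\int q(x,\xi)\,dx=\frac{d}{d\xi}\int\operatorname{Im}p(x,\xi)\,dx .$$

Both $\sigma$ and the last integral vanish as $|\xi|\to\infty$, by (13). We arrive at the last result.

**Theorem 4.** *Every solution of Theorem 1 satisfies*

$$\sup_x\Big|A_0(x,t)-\frac1{|t|}\,\sigma\Big(\frac xt\Big)\Big|\le C|t|^{-3/2},\qquad|t|\ge1,$$

*with the same $\sigma$ for both signs of $t$. For the solutions of Theorem 2,*

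$$\sigma(\xi)=\frac1\pi\int\operatorname{Im}p(x,\xi)\,dx,$$

*where $p(x,\xi)\in\overline{\mathbb C}_+$ is the root of $p+\int f_0(x,w)(p-w)^{-1}dw=\xi$.*

**Remark 2.** Theorem 2 makes no assertion about large data, or about non-analytic data with several humps. Uniqueness among all solutions is proved only under (U₊).
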